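\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\spm}{\mathcal S_-}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for calibrated subbundles]{Calibrated subbundles of the
Stenzel and Bryant--Salamon manifolds: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karigiannis and Min-Oo determined when certain natural subbundles of
$T^*S^n$, of $\wedge^2_-(X^4)$ and of the negative spinor bundle of $S^4$
are calibrated for the Stenzel and Bryant--Salamon metrics. The base must be
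austere in the special Lagrangian case, minimal in the associative and Cayley
cases, and negative superminimal in the coassociative case. We give short
proofs of all four equivalences. The first comes from adjoining the radial
direction to the tangent space, which makes the computation a flat one. The
other three are read off from the derivative of the twistor lift, and the
associative and Cayley conditions turn out to be the same linear equation.
\end{abstract}

\maketitle

\section{Introduction} \label{introsec}

Harvey and Lawson~\cite{HL} proved that the conormal bundle of a submanifold
of $\R^n$ is special Lagrangian in $\C^n$ exactly when the submanifold is
austere. Ionel, Karigiannis and Min-Oo~\cite{IKM} found analogous
constructions in $\R^7$ and $\R^8$. Karigiannis and Min-Oo~\cite{KM} then
carried all of these over to the curved metrics of Stenzel~\cite{St} and of
Bryant and Salamon~\cite{BS}. Their main result has three parts, Theorems
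3.1, 4.3 and 4.8 of~\cite{KM}. We reprove all three, in both directions, as
Theorems~\ref{slagthm}, \ref{g2thm} and~\ref{cayleythm} below.

The proofs in~\cite{KM} write out a basis of each tangent space in components
and insert it into a tensor. In the special Lagrangian case this requires the
coefficients of the Stenzel metric. In the associative and Cayley cases it
requires first deriving from the octonions two bundle-valued forms that
detect calibrated planes, and then expanding them. Merkel's later extension
to twisted bundles~\cite{Me} uses the same formulas and criteria, and the
analogue for $T^*\C\mathbb P^n$ by Ionel and Ivey~\cite{II} is a moving frame
calculation with the metric coefficients. The proofs below need none of these
ingredients, and use no result of those papers.

Section~\ref{reviewsec} fixes conventions and records a consequence of the
Cauchy--Schwarz inequality.

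In Section~\ref{stenzelsec} we treat the Stenzel metric. A primitive of the
K\"ahler form vanishes on every conormal bundle. Adding the position vector
to a tangent space gives a subspace of $\C^{n+1}$ whose phase is visible by
inspection. This also explains why the answer agrees with the flat one.

In Section~\ref{exceptionalsec} we treat the Bryant--Salamon metrics.
Contracting either calibration with the fibre of the subbundle leaves the
same Hermitian $2$-form. The associative and Cayley conditions therefore both
say that one linear map is complex antilinear, while the coassociative
condition says that the corresponding map is zero. In each case the map is
given by the derivative of the twistor lift. Section~\ref{conclusionsec}
notes that the same proofs cover twisted bundles.

{\em Remark.} The ingredients are classical, and what is offered here is
their assembly into shorter proofs. The determinant in
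Section~\ref{stenzelsec} is that of Harvey and Lawson, and the primitive of
the K\"ahler form is familiar from moment map constructions such
as~\cite{HS}. Lemma~\ref{twistorlem}, which we prove in full, is due to Eells
and Salamon~\cite{ES} and Friedrich~\cite{Fr}. Reducing ruled calibrated
submanifolds to pseudoholomorphic curves is a known idea; see Fox~\cite{Fo}
and Lotay~\cite{Lo}. The closest relative of our coassociative argument is
Storm's proof~\cite{Sto} that superminimal surfaces give Lagrangian circle
bundles in twistor space. Related statements appear in Wang~\cite{W}. A
recent preprint of Weytens~\cite{We} concerns associative submanifolds and
minimal surfaces in hyperbolic geometry; we have not compared its arguments
with ours.

\section{Review of Calibrated Geometries} \label{reviewsec}

All submanifolds are immersed. We say that a calibration $\alpha$ of degree
$k$ {\em calibrates} a $k$-plane if it takes the value $\pm1$ on an
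orthonormal basis. It calibrates a submanifold if it calibrates every tangent
space, and it then orients that submanifold. We quote two standard criteria
from~\cite[\S III.1, \S IV.1]{HL}.

{\bf I.} Let $\omega$ and $\Omega$ be the K\"ahler form and holomorphic
volume form of a Calabi--Yau $n$-fold. A real $n$-dimensional submanifold is
special Lagrangian with phase $e^{i\theta}$, that is, calibrated by
$\real(e^{i\theta}\Omega)$, if and only if $\omega$ and
$\imag(e^{i\theta}\Omega)$ vanish on it.

{\bf II.} Let $\varphi$ be the $3$-form of a $\mathrm G_2$-structure. A
$4$-dimensional submanifold is coassociative, that is, calibrated by
$*\varphi$, if and only if $\varphi$ vanishes on it.

Associative and Cayley submanifolds are those calibrated by $\varphi$ and by
the $4$-form $\Phi$ of a $\mathrm{Spin}(7)$-structure. For these we use only
the definition and the next lemma.

\begin{lem} \label{graphlem}
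Let $\cH$ and $W$ be Euclidean spaces, each with an orthogonal complex
structure denoted by $I$, and let $u,v>0$. On $\cH\oplus W$ put
\[
g=u^2\langle\cdot,\cdot\rangle_{\cH}+v^2\langle\cdot,\cdot\rangle_W,
\qquad
\kappa=u^2\langle I\cdot,\cdot\rangle_{\cH}
-v^2\langle I\cdot,\cdot\rangle_W .
\]
Let $P\subset\cH$ be a complex line and $b:P\to W$ a real linear map. Then
$\kappa$ calibrates the graph of $b$ if and only if $b(Iw)+I\,b(w)=0$ for all
$w\in P$.
\end{lem}
\begin{proof}
We have $\kappa=g(\cJ\cdot,\cdot)$ for the orthogonal complex structure
$\cJ=I\oplus(-I)$. If $a,a'$ are orthonormal, Cauchy--Schwarz shows that
$|g(\cJ a,a')|=1$ exactly when $a'=\pm\cJ a$. So the calibrated planes are
the $\cJ$-invariant ones. Finally, $\cJ(w,b(w))=(Iw,-I\,b(w))$.
\end{proof}

\section{Special Lagrangians for the Stenzel metric} \label{stenzelsec}

Write points of $\C^{n+1}$ as $z=x+iy$. The map
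\[
(p,\xi)\mapsto p\cosh|\xi|+i\,\xi\,\frac{\sinh|\xi|}{|\xi|}
\]
identifies $T^*S^n\cong TS^n$ with the quadric
\[
Q=\Big\{\sum z_j^2=1\Big\}=\{|x|^2-|y|^2=1,\ x\cdot y=0\};
\]
see~\cite{Sz}. Up to positive constant factors, the Calabi--Yau structure of
Stenzel~\cite{St} on $Q$ is
\[
\omega=i\partial\bar\partial\,U(|z|^2),\qquad
\Omega_z(v_1,\dots,v_n)=\det\nolimits_{\C}(z,v_1,\dots,v_n),
\]
where $U$ is a certain smooth real function whose form will play no role.

Let $X^k\subset S^n$ be a submanifold, with normal spaces
$N_pX\subset T_pS^n$ and shape operators $A_\eta$. It is {\em austere} if,
for every normal vector $\eta$, the elementary symmetric functions
$c_j(A_\eta)$ of the eigenvalues vanish for all odd $j$.

\begin{thm} \label{slagthm}
The conormal bundle $L$ of $X$ is Lagrangian for the Stenzel metric. It is
special Lagrangian if and only if $X$ is austere, and its phase is then
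$\pm i^{k-n}$.
\end{thm}
\begin{proof}
Substituting $\eta=\xi\sinh|\xi|/|\xi|$, we parametrize $L$ by
\[
z=rp+i\eta,\qquad p\in X,\quad \eta\in N_pX,\quad r=\sqrt{1+|\eta|^2}.
\]
On $Q$ we have $x\cdot dy=-y\cdot dx$, and therefore
\[
\omega=d(i\bar\partial U)=d\big(U'\,(x\cdot dy-y\cdot dx)\big)
=-2\,d(U'\,y\cdot dx).
\]
On $L$ we have $y\cdot dx=\eta\cdot(p\,dr+r\,dp)=0$. Hence $L$ is Lagrangian.

Since $p\cdot d\eta=-\eta\cdot dp=0$, the Weingarten formula gives
\[
dz=p\,dr+(r-iA_\eta)\,dp+i\,\nabla^\perp\eta .
\]
Thus both $z$ and $T_zL$ lie in the real subspace
\[
W=\R p\ \oplus\ (r-iA_\eta)\,T_pX\ \oplus\ i\,N_pX .
\]
As $z$ is not tangent to $Q$, adjoining it to a basis $v_1,\dots,v_n$ of
$T_zL$ gives a real basis of $W$. But $W$ is the image of
$\R^{n+1}=\R p\oplus T_pX\oplus N_pX$ under $1\oplus(r-iA_\eta)\oplus i$.
Consequently
\begin{equation} \label{phaseeq}
\Omega(v_1,\dots,v_n)\ \text{ is a nonzero real multiple of }\
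i^{n-k}\det(1-iA_{\eta/r}).
\end{equation}

Now apply criterion~I. At $\eta=0$ it says that $e^{i\theta}=\pm i^{k-n}$.
Since $\eta/r$ ranges over the open unit ball of $N_pX$, what remains is that
\[
\imag\det(1-itA_\nu)=-c_1(A_\nu)\,t+c_3(A_\nu)\,t^3-\cdots
\]
should vanish for all unit normals $\nu$ and all $|t|<1$. This is austerity.
\end{proof}

\begin{rmk}
The space $W$ is tangent to the cone $\R_{>0}\cdot L=\{ap+i\eta: a>|\eta|\}$.
This is an open part of the normal bundle of the cone over $X$ in $\R^{n+1}$,
the twisted normal cone of~\cite[\S III.3]{HL}. So $L$ is the intersection of
$Q$ with a flat Harvey--Lawson example, and \eqref{phaseeq} says that the two
have the same phase. This accounts for the agreement between the flat and
curved answers, which is described in~\cite{KM} as perhaps surprising.
\end{rmk}

\section{Calibrated subbundles for the Bryant--Salamon metrics}
\label{exceptionalsec}

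Let $X$ be an oriented Riemannian $4$-manifold. We identify a $2$-form with
the skew endomorphism $q$ for which it equals $\langle q\cdot,\cdot\rangle$.
In an oriented orthonormal coframe $e^0,\dots,e^3$, the anti-self-dual forms
\[
\omega_1=e^{01}-e^{23},\qquad \omega_2=e^{03}-e^{12},\qquad
\omega_3=e^{02}-e^{31}
\]
become orthogonal complex structures $I,J,K$ with $IJ=K$. We normalize the
metric of $\wedge^2_-$ so that they are orthonormal. Every nonzero element of
$\wedge^2_-$ is invertible, since its square is a negative scalar.

Let $\Sigma\subset X$ be an oriented surface with second fundamental form
$h$. Along $\Sigma$ we take the first two frame vectors to be an oriented
basis of $T\Sigma$. Then $I$ is independent of the frame, and is called the
{\em twistor lift} of $\Sigma$. It preserves $T\Sigma$ and $N\Sigma$, whereas
$J$ and $K$ interchange them. Put
\[
L=\R I,\qquad L^\perp=\R J\oplus\R K,\qquad\text{so that}\quad
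\wedge^2_-|_\Sigma=L\oplus L^\perp .
\]
Left multiplication by $I$ is a complex structure on $L^\perp$.

The surface is {\em minimal} if $\tr h=0$. It is {\em negative superminimal},
or properly oriented real isotropic, if
\begin{equation} \label{supereq}
h(w,Iw')=I\,h(w,w')\qquad\text{for all } w,w'\in T\Sigma .
\end{equation}
Pairing \eqref{supereq} with a normal vector $\nu$ and writing
$\nu^\perp=-I\nu$ gives the component equations (4.5)--(4.6) by which this
class is defined in~\cite{KM}.

Since $|I|=1$, we have $\nabla_wI\in L^\perp$ for $w\in T\Sigma$. Define
\[
D_w=\nabla_{Iw}I+I\,\nabla_wI\ \in L^\perp .
\]

\begin{lem} \label{twistorlem}
The surface $\Sigma$ is minimal if and only if $D=0$. It is negative
superminimal if and only if $\nabla I=0$.
\end{lem}
\begin{proof}
For a tangent field $w'$, the vector
$(\nabla_wI)w'=\nabla_w(Iw')-I\nabla_ww'$ is normal, because
$\nabla_wI\in L^\perp$. Taking normal parts,
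\[
(\nabla_wI)\,w'=h(w,Iw')-I\,h(w,w').
\]
For a unit vector $w$, the symmetry of $h$ then gives
\[
D_w\,w=h(Iw,Iw)-I\,h(Iw,w)+I\,h(w,Iw)+h(w,w)=\tr h .
\]
Both claims follow, since an element of $L^\perp$ that kills a nonzero vector
is zero.
\end{proof}

Let $E$ be $\wedge^2_-$ or, when $X$ is spin, the negative spinor bundle
$\spm$. At a point of $E$ over $x$, the Levi-Civita connection splits the
tangent space as $\cH\oplus\cV$, with $\cH=T_xX$ and $\cV=E_x$. The metrics
of Bryant and Salamon~\cite{BS} have the form
\[
g=u^2g_{\cH}+v^2g_{\cV}
\]
for particular positive functions $u,v$ and particular self-dual Einstein
manifolds $X$. Being calibrated is a pointwise condition, and we allow any
$X$ and any positive $u,v$.

Let $F\subset E|_\Sigma$ be a subbundle. Extend $s\in F_x$ to a local section
of $F$, and let $B_s(w)$ be the component of $\nabla_ws$ in $F_x^\perp$. The
tangent space of $F$ at $s$ is spanned by the fibre and by the derivatives of
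this section, which have horizontal part $w$ and vertical part $\nabla_ws$.
Hence there is a $g$-orthogonal splitting
\begin{equation} \label{tangenteq}
T_sF=F_x\ \oplus\ \operatorname{graph}\big(B_s:T_x\Sigma\to F_x^\perp\big).
\end{equation}
The map $B_s$ is linear in $s$, and so are all the conditions found below.
The theorems therefore also hold when $u$ and $v$ are defined only near the
zero section, as happens for the incomplete Bryant--Salamon metrics.

\subsection{Associative and coassociative subbundles of $\wedge^2_-(X^4)$}

Let $\tau_1,\tau_2,\tau_3$ be the coframe of $\cV$ dual to $I,J,K$, and
regard the $\omega_j$ as forms on $\cH$. The Bryant--Salamon $3$-form is
\begin{equation} \label{phieq}
\varphi=u^2v\sum_{j=1}^3\tau_j\wedge\omega_j
-v^3\,\tau_1\wedge\tau_2\wedge\tau_3 .
\end{equation}
This is formula (4.2) of~\cite{KM}, with the last two members of the frame of
$\wedge^2_-$ listed in the opposite order.

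\begin{thm} \label{g2thm}
The bundle $L$ is associative if and only if $\Sigma$ is minimal. The bundle
$L^\perp$ is coassociative if and only if $\Sigma$ is negative superminimal.
\end{thm}
\begin{proof}
At $s=tI\in L$ we have $B_s(w)=t\,\nabla_wI$. The fibre $L_x$ is spanned by
the $g$-unit vertical vector $I/v$, and on $\cH\oplus L_x^\perp$
\[
\varphi(I/v,\cdot,\cdot)=u^2\omega_1-v^2\,\tau_2\wedge\tau_3 .
\]
This is the form $\kappa$ of Lemma~\ref{graphlem} with $W=L_x^\perp$. By that
lemma and \eqref{tangenteq}, $T_sL$ is associative if and only if
\[
0=B_s(Iw)+I\,B_s(w)=t\,D_w\qquad\text{for all } w\in T_x\Sigma .
\]
This holds at every point of $L$ exactly when $D=0$, and
Lemma~\ref{twistorlem} applies.

At $s\in L^\perp$ we have $B_s(w)=\beta(w)I$, where
$\beta(w)=\langle\nabla_ws,I\rangle=-\langle s,\nabla_wI\rangle$. Restrict
\eqref{phieq} to $T_sL^\perp$. The forms $\omega_2$ and $\omega_3$ vanish
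there, because $J$ and $K$ send $T\Sigma$ to $N\Sigma$. The form $\tau_1$
becomes the pullback of $\beta$. Thus $\tau_1\wedge\omega_1$ is a $3$-form
pulled back from the plane $T_x\Sigma$, and so it vanishes too. We are left
with
\[
\varphi|_{T_sL^\perp}=-v^3\,\beta\wedge\tau_2\wedge\tau_3 .
\]
Since $\tau_2\wedge\tau_3$ is an area form on the fibre, this is zero exactly
when $\beta=0$. That happens for all $s\in L^\perp$ exactly when
$\nabla I=0$. Criterion~II and Lemma~\ref{twistorlem} finish the proof.
\end{proof}

\subsection{Cayley subbundles of $\spm(X^4)$}

Suppose that $X$ is spin; the Bryant--Salamon example is $X=S^4$. Let an
anti-self-dual form act on the Hermitian $\C^2$-bundle $\spm$ by one half of
Clifford multiplication. We use the standard properties of this action
(see~\cite{LM}): it obeys the Leibniz rule, and $I,J,K$ act as unitary maps
satisfying the same quaternion relations as on $TX$. Let
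$\sigma_1,\sigma_2,\sigma_3$ be the forms $\langle I\cdot,\cdot\rangle$,
$\langle J\cdot,\cdot\rangle$, $\langle K\cdot,\cdot\rangle$ on $\cV$, taken
with the real inner product. The Bryant--Salamon $4$-form is
\begin{equation} \label{Phieq}
\Phi=u^2v^2\sum_{j=1}^3\omega_j\wedge\sigma_j
-\tfrac12u^4\,\omega_1\wedge\omega_1-\tfrac12v^4\,\sigma_1\wedge\sigma_1 .
\end{equation}
This is formula (4.8) of~\cite{KM}, since $-\frac12\omega_1^2$ and
$-\frac12\sigma_1^2$ are the volume forms of $g_{\cH}$ and $g_{\cV}$.

Self-dual forms annihilate $\spm$, so along $\Sigma$ the action of $I$ is
Clifford multiplication by the area form of $\Sigma$. Its eigenbundles
\[
F_\pm=\{s\in\spm|_\Sigma : Is=\pm is\}
\]
are orthogonal and are interchanged by $J$, so both have real rank $2$.

\begin{thm} \label{cayleythm}
Each of the bundles $F_+$ and $F_-$ is Cayley if and only if $\Sigma$ is
minimal.
\end{thm}
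\begin{proof}
Let $F=F_\pm$ and let $s$ be a local section. Differentiating $Is=\pm is$
gives $(\nabla_wI)s=(\pm i-I)\nabla_ws$. The operator $\pm i-I$ is $0$ on $F$
and $-2I$ on $F^\perp$, so
\[
B_s(w)=\tfrac12\,I\,(\nabla_wI)\,s .
\]
If $f\in F_x$ is a unit spinor, then $f/v,\ If/v$ is a $g$-orthonormal basis
of $F_x$. We have $\sigma_j(f,If)=\delta_{1j}$, and $\sigma_1$ pairs $F_x$
trivially with $F_x^\perp$. Hence on $\cH\oplus F_x^\perp$
\[
\Phi(f/v,\,If/v,\,\cdot,\cdot)=u^2\omega_1-v^2\sigma_1 ,
\]
which is again the form $\kappa$, now with $W=F_x^\perp$. By
Lemma~\ref{graphlem} and \eqref{tangenteq}, $T_sF$ is Cayley if and only if
\[
0=B_s(Iw)+I\,B_s(w)=\tfrac12\,I\,D_w\,s\qquad\text{for all } w\in T_x\Sigma .
\]
Nonzero elements of $L^\perp$ act invertibly on spinors. So this holds at
every point of $F$ exactly when $D=0$, and Lemma~\ref{twistorlem} applies.
\end{proof}

\section{Conclusion} \label{conclusionsec}

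In Section~\ref{exceptionalsec} the functions $u$ and $v$ drop out because a
change of scale on $\cH$ or $\cV$ does not affect whether a map is antilinear
or zero. This is why the conditions match those found for $\R^7$ and $\R^8$
in~\cite{IKM}; no symmetry of the metric is involved.

The same proofs apply to the translate $F+\psi$ of $F$ by a section $\psi$ of
$F^\perp$, when $u$ and $v$ are defined on all of $E$. One replaces $B_s$ in
\eqref{tangenteq} by $B_s+(\nabla\psi)^\perp$, where $\perp$ denotes the
component in $F^\perp$. Each condition is then affine in $s$, so its linear
and constant parts must vanish separately. Thus $L+\psi$ is associative, or
$F_\pm+\psi$ is Cayley, exactly when $\Sigma$ is minimal and
\[
(\nabla_{Iw}\psi)^\perp+I(\nabla_w\psi)^\perp=0
\qquad\text{for all } w\in T\Sigma .
\]
Likewise $L^\perp+\psi$ is coassociative exactly when $\Sigma$ is negative
superminimal and $(\nabla\psi)^\perp=0$. These descriptions by holomorphic
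and parallel sections are due to Karigiannis and Leung~\cite{KL} in flat
space, and to Merkel~\cite{Me} for the Bryant--Salamon metrics.

\end{document}
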